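\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The torsion function and Alexandrov's inequality]{The torsion function and Alexandrov's inequality for Liouville-type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification:} 35B45, 35J61, 53A05.}

\begin{abstract}
We give a short proof of Alexandrov's isoperimetric inequality for weak subsolutions of a singular Liouville-type equation, in the form considered by Bartolucci and Castorina. It consists of one pointwise inequality for the divergence of an explicit vector field, integrated with the help of the Gauss--Bonnet formula. It uses no rearrangement and no previously known isoperimetric inequality, not even the Euclidean one. For simply connected domains we obtain exactly their statement. For domains with holes that statement is false: we give two counterexamples and prove a corrected version.
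\end{abstract}

\maketitle

\noindent{\bf Keywords}: Isoperimetric inequalities on surfaces, Singular Liouville equations, Conical singularities, Torsion function.

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded, simply connected domain containing the origin, and let $\al\in[0,1)$. In their work on self gravitating cosmic strings \cite{BC1}, Bartolucci and Castorina were led to study subsolutions of
\begin{equation}\label{P}
-\Delta v=\widehat V e^{v+g+h_\al}\quad\mbox{in }\Omega,\qquad h_\al(x)=-2\al\log|x|.
\end{equation}
Here $\widehat V$ is measurable and lies between two positive constants, and $g$ is continuous and subharmonic in $\Omega$. Their main theorem, \cite[Theorem 3.1]{BC1}, is an isoperimetric inequality for the singular metric $e^{v+g+h_\al}|dx|^2$. The purpose of this note is to prove it in a simpler way.

We keep their setting, so that $v$ satisfies one of two hypotheses.

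\smallskip
\noindent{\bf (a)} Both $v$ and $\widehat Ve^{v+g+h_\al}$ belong to $L^1(\Omega)$, and \eqref{P} holds in the sense of distributions.

\noindent{\bf (b)} $v\in W^{2,p}_{\rm loc}(\Omega\setminus\{0\})\cap W^{2,q}(\Omega)$ for some $p>2$ and some $q>1$ with $\al q<1$, and $-\Delta v\le\widehat Ve^{v+g+h_\al}$ almost everywhere.

\smallskip
In case {\bf (b)} we take the continuous representative of $v$. In case {\bf (a)} we take the superharmonic one. (It is also continuous, by \cite{BM}, but we shall not need this.)

\begin{definition}
A bounded domain $\omega$ is \emph{regular} if $\pa\omega$ consists of finitely many disjoint rectifiable Jordan curves, and \emph{simple} if there is only one curve. We write $\omega_B$ for the union of the holes of $\omega$, that is, of the bounded components of $\R^2\setminus\ov\omega$. We write $\omega_s$ for the simple domain enclosed by the outer curve, so that $\ov{\omega_s}=\ov\omega\cup\ov{\omega_B}$.
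\end{definition}

With $u=v+g+h_\al$, $\widehat K=\frac12\widehat V$ and $K_0\ge0$, put
\begin{gather*}
L_\al(\pa\omega)=\int_{\pa\omega}e^{u/2}\,d\ell,\qquad M_\al(\omega)=\int_\omega e^u\,dx,\\
\gamma_\omega(\lm,K_0)=2\pi\lm-\int_\omega(\widehat K-K_0)^+e^u\,dx .
\end{gather*}
Alexandrov's inequality for $\omega\Subset\Omega$ reads
\begin{equation}\label{Alex}
L_\al^2(\pa\omega)\ge\bigl(2\gamma_\omega(\lm,K_0)-K_0M_\al(\omega)\bigr)M_\al(\omega),
\end{equation}
where $\lm=1-\al$ if $0\in\ov{\omega_s}$ and $\lm=1$ otherwise.

\medskip
The geometric inequality is due to Bol \cite{Bol}, Fiala \cite{Fia} and Alexandrov \cite{Ale}. It can be proved by parallel curves or polyhedral approximation, see \cite{BZ}, and by the curve shortening flow \cite{BeC,Top}. The calibration arguments of \cite{Hel,HM} are short, but require constant curvature or uniqueness of geodesics. The P.D.E. proofs follow Bandle \cite{Ban0,Ban} and Suzuki \cite{Suz}. In particular, \cite{BC1} and its sequel \cite{BC2} apply Huber's inequality \cite{Hub} to the level sets of an auxiliary function, and then integrate a differential inequality for a weighted rearrangement, whose absolute continuity has to be proved separately.

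The shortest version of this method that we know is due to Gui, Hang and Moradifam \cite[Theorem 3.1 and Example 3.2]{GHM}, for smooth metrics. They pass to a flat conformal metric, obtain the isoperimetric inequality for it from the Riemann map and Carleman's theorem \cite{Car}, approximate the conformal factor by a Morse function, and integrate a differential inequality between two distribution functions. Thus every version of the method starts from one sharp isoperimetric inequality and derives another.

Our proof needs no such starting point. Let $\rho$ have Laplacian $1$ with respect to the metric, be constant on $\pa\omega$, and have minimum $0$. Up to its sign and an additive constant, $\rho$ is the torsion function. Let $k$ be the curvature of its level lines. When $K_0=0$, the central computation is just
\[
\dv\Bigl(\log\frac{|\nabla\rho|^2}{\rho}\;\nabla\rho\Bigr)
=\log\frac{|\nabla\rho|^2}{\rho}-\frac{|\nabla\rho|^2}{\rho}+2-2k|\nabla\rho|\le1-2k|\nabla\rho| .
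\]
Integrating it, with Gauss--Bonnet on the right and Jensen's inequality on the left, gives \eqref{Alex}. The case $K_0>0$ adds one term. The weak solution and the conical point are then handled together by one standard mollification.

Several ingredients have precedents. Applying Gauss--Bonnet along a family of curves is the basis of \cite{Fia,BeC,Top}. For its use on level sets of harmonic functions see Stern \cite{Ste}, and see \cite{AV} for related identities on surfaces. Comparing the gradient of the torsion function with that of the radial model is the idea of the $P$-function method, as in Weinberger \cite{Wei}. To our knowledge, the vector field used here and the resulting proof are new.

\medskip
One point in the statement needs correction. In \cite{BC1}, inequality \eqref{Alex} is asserted for all regular domains. \emph{We prove it as it stands for all simple domains; for domains with holes it is false.} Bartolucci and Castorina later observed that the curvature of the holes has to be counted, see the last remark in the introduction of the arXiv version of \cite{BC2}. We show that a bound on the total mass is needed as well, like the one imposed for Bol's inequality by Chang, Chen and Lin \cite[Lemma 4.2]{CCL}. With these two changes the inequality holds on every regular domain, and neither change can be omitted.

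\medskip
Section \ref{s2} treats smooth metrics, and Section \ref{s3} contains the theorem and its proof. Two corollaries are given in Section \ref{s4}, and the counterexamples in Section \ref{s5}.

\section{Preliminaries: a divergence inequality and its consequence}\label{s2}

To deal with rough boundaries we use the following classical fact \cite[Theorems 2.6, 3.11 and 3.12]{Dur}. A conformal map $\varphi$ of the unit disk onto a simple domain $\omega$ extends to a homeomorphism of the closures, which is absolutely continuous on the unit circle, and $\pa_\theta\varphi(re^{i\theta})\to\pa_\theta\varphi(e^{i\theta})$ in $L^1(d\theta)$ as $r\nearrow1$. Hence the smooth simple domains $\omega^r=\varphi(\{|z|<r\})$ increase to $\omega$, and
\begin{equation}\label{exh}
\int_{\pa\omega^r}f\,d\ell\longrightarrow\int_{\pa\omega}f\,d\ell
\end{equation}
for every function $f$ on $\ov\omega$ which is continuous near $\pa\omega$.

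\begin{proposition}\label{smooth}
Let $\omega$ be a simple domain, let $u$ be any smooth function on a neighbourhood of $\ov\omega$, and let $K_0\ge0$. Put $K=-\frac12e^{-u}\Delta u$ and
\[
L=\int_{\pa\omega}e^{u/2}d\ell,\qquad M=\int_\omega e^u dx,\qquad \gamma=2\pi-\int_\omega(K-K_0)^+e^u dx .
\]
Then $L^2\ge(2\gamma-K_0M)M$.
\end{proposition}

\begin{proof}
By \eqref{exh} we may assume that $\pa\omega$ is smooth. In this proof $\nabla$, $\nabla^2$, $\dv$ and norms refer to the metric $e^u|dx|^2$. Its Gaussian curvature is $K$, and its area and length elements are denoted by $d\tau$ and $d\sigma$. Let $\rho\in C^\infty(\ov\omega)$ solve
\[
\dv\nabla\rho=1\ \mbox{ in }\omega,\qquad \rho=m\ \mbox{ on }\pa\omega,
\]
with the constant $m$ chosen so that $\min\rho=0$. (In Euclidean terms the equation is $\Delta\rho=e^u$.) Put $w=|\nabla\rho|$. By the maximum principle and Hopf's lemma, $\rho<m$ in $\omega$ and $w>0$ on $\pa\omega$. Where $w>0$ we have $\rho>0$, and the level lines have geodesic curvature $k=\dv(\nabla\rho/w)$, so that
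\begin{equation}\label{k}
kw=1-\frac{\nabla^2\rho(\nabla\rho,\nabla\rho)}{w^2}.
\end{equation}

\medskip
\noindent{\bf Step 1. The level lines.}
Let $t\in(0,m)$ be a regular value of $\rho$. Each component of $\{\rho=t\}$ is a Jordan curve. Its interior lies in $\omega$ because $\omega$ is simple, and $\rho<t$ there by the maximum principle. So $\{\rho<t\}$ is a disjoint union of $n\ge1$ disks. The Gauss--Bonnet formula and the divergence theorem give
\begin{equation}\label{GB}
\int_{\{\rho=t\}}(k+K_0w)\,d\sigma=2\pi n-\int_{\{\rho<t\}}(K-K_0)\,d\tau\ \ge\ \gamma .
\end{equation}

\medskip
\noindent{\bf Step 2. The divergence inequality.}
Let $q(t)=\int_0^te^{K_0r}dr$, so that $q'=e^{K_0t}=1+K_0q$. In this step $q$ and $q'$ are evaluated at $\rho$. For $0\le\eps\le1$ define
\[
s_\eps=\frac{w^2+\eps}{q+\eps},\qquad X_\eps=\frac{\log s_\eps}{q'}\,\nabla\rho .
\]
The field $X_\eps$ is smooth on $\ov\omega$ if $\eps>0$, and on $\{w>0\}$ if $\eps=0$. The product rule gives
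\begin{equation}\label{prod}
q'\dv X_\eps=(1-K_0w^2)\log s_\eps-\frac{q'w^2}{q+\eps}+\frac{2\nabla^2\rho(\nabla\rho,\nabla\rho)}{w^2+\eps}.
\end{equation}
Take $\eps=0$ and write $s=s_0$, so that $w^2=qs$. By \eqref{k}, this becomes
\[
q'\dv X_0=(2+\log s-s)+K_0q\,(s-s\log s)-2w(k+K_0w).
\]
Each of the first two brackets is at most $1$, because $\log y\le y-1$ for $y=s$ and for $y=1/s$. Since $1+K_0q=q'$, we obtain
\begin{equation}\label{key}
\dv X_0\le1-\frac{2w\,(k+K_0w)}{q'}\qquad\mbox{on }\{w>0\}.
\end{equation}

The fields with $\eps>0$ serve only to show that critical points do no harm. We have
\[
\log s_\eps\le s_\eps-1\le\frac{q'w^2}{q+\eps},\qquad -w^2\log s_\eps\le\frac{w^2}{s_\eps}\le q+1 .
\]
So \eqref{prod} shows that $\dv X_\eps$ is bounded above uniformly in $\eps$, and that $\dv X_\eps\le0$ on $\{w=0\}$. On $\{w>0\}$ it converges pointwise to $\dv X_0$.

\medskip
\noindent{\bf Step 3. Integration.}
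Apply the divergence theorem to $X_\eps$ on $\omega$ and let $\eps\searrow0$. By Fatou's lemma and \eqref{key},
\[
\frac1{q'(m)}\int_{\pa\omega}w\log\frac{w^2}{q(m)}\,d\sigma
\le M-2\int_{\{w>0\}}\frac{w\,(k+K_0w)}{q'(\rho)}\,d\tau .
\]
The last integrand is bounded, by \eqref{k}. By the coarea formula, Sard's lemma and \eqref{GB}, its integral is at least $\gamma\int_0^me^{-K_0t}dt=\gamma\,q(m)/q'(m)$. Writing $Q=q(m)>0$, we get
\[
\int_{\pa\omega}w\log\frac{w^2}{Q}\,d\sigma\le(1+K_0Q)M-2\gamma Q .
\]
On the other hand, $\int_{\pa\omega}w\,d\sigma=M$ and $y\mapsto y\log(y^2/Q)$ is convex. Hence Jensen's inequality gives
\[
\int_{\pa\omega}w\log\frac{w^2}{Q}\,d\sigma\ge M\log\frac{M^2}{QL^2}\ge M-\frac{QL^2}{M}.
\]
Comparing the two bounds, cancelling $M$ and dividing by $Q$, we find $L^2/M\ge2\gamma-K_0M$.
\end{proof}

\begin{remark}
On a geodesic disk of constant curvature $K_0$ one has $|\nabla\rho|^2=q(\rho)$. This is the reason for the choice of $q$. In that case $X_0$ vanishes and all the inequalities used to bound $L^2$ are equalities.
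\end{remark}

\section{Alexandrov's inequality}\label{s3}

\begin{theorem}\label{main}
Let $\al\in[0,1)$ and $K_0\ge0$, let $v$ satisfy {\bf (a)} or {\bf (b)}, and let $\omega\Subset\Omega$ be a regular domain. Put $\lm=1-\al$ if $0\in\ov\omega\cup\ov{\omega_B}$, and $\lm=1$ otherwise.

\noindent{\bf (i)} If $\omega$ is simple, then
\[
L_\al^2(\pa\omega)\ge\bigl(2\gamma_\omega(\lm,K_0)-K_0M_\al(\omega)\bigr)M_\al(\omega).
\]

\noindent{\bf (ii)} In general, with $\gamma_s=\gamma_{\omega_s}(\lm,K_0)$,
\begin{equation}\label{holes}
L_\al^2(\pa\omega)\ge\bigl(2\gamma_s-K_0M_\al(\omega)\bigr)M_\al(\omega)
+2\bigl(2\gamma_s-K_0M_\al(\omega_s)\bigr)M_\al(\omega_B).
\end{equation}
In particular, \eqref{Alex} holds with $\gamma_s$ in place of $\gamma_\omega(\lm,K_0)$ whenever
\begin{equation}\label{mass}
K_0M_\al(\omega_s)\le2\gamma_s .
\end{equation}
\end{theorem}

\begin{remark}
Part {\bf (i)} carries no restriction on the mass or on the sign of $\gamma_\omega(\lm,K_0)$, and the origin may lie on $\pa\omega$. Part {\bf (ii)} follows from it by filling the holes, as in \cite[Lemma 4.2]{CCL}.
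\end{remark}

\begin{proof}
{\bf Step 1. Simple domains.}
Under either hypothesis, $u=v+g+h_\al$ is the sum of a continuous function and a superharmonic one, and $e^u\in L^1_{\rm loc}(\Omega)$. Moreover, in the sense of distributions,
\begin{equation}\label{dist}
-\tfrac12\Delta u\le K_0e^u+F+2\pi\al\,\delta_0,\qquad F:=(\widehat K-K_0)^+e^u\in L^1_{\rm loc}(\Omega).
\end{equation}
Let $j_\eps\ge0$ be a standard radial mollifier. For small $\eps$, apply Proposition \ref{smooth} to $u_\eps=j_\eps*u$, and denote the corresponding quantities by $K_\eps,L_\eps,M_\eps,\gamma_\eps$. We let $\eps\searrow0$ in each of the last three.

\emph{Length.} Mollification does not increase a superharmonic function. So $u_\eps\le u+o(1)$ uniformly on $\ov\omega$, and $\limsup L_\eps\le L_\al(\pa\omega)$.

\emph{Area.} By Jensen's inequality $e^{u_\eps}\le j_\eps*e^u$. The left side tends to $e^u$ almost everywhere, and the right side tends to $e^u$ in $L^1(\omega)$. By the generalized dominated convergence theorem, $e^{u_\eps}\to e^u$ in $L^1(\omega)$. In particular $M_\eps\to M_\al(\omega)$.

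\emph{Curvature.} Mollifying \eqref{dist}, we find
\[
(K_\eps-K_0)^+e^{u_\eps}\le j_\eps*F+2\pi\al\,j_\eps+K_0\bigl(j_\eps*e^u-e^{u_\eps}\bigr),
\]
since the right side is nonnegative. Its first term tends to $F$ and its last term to $0$ in $L^1(\omega)$. Also $\int_\omega j_\eps\le1$, and this integral vanishes for small $\eps$ if $0\notin\ov\omega$. Hence $\liminf\gamma_\eps\ge\gamma_\omega(\lm,K_0)$.

Passing to the limit in $L_\eps^2\ge(2\gamma_\eps-K_0M_\eps)M_\eps$ proves {\bf (i)}.

\medskip
\noindent{\bf Step 2. Domains with holes.}
Since $\Omega$ is simply connected, $\omega_s\Subset\Omega$. Put $P(y)=(2\gamma_s-K_0y)y$, $M=M_\al(\omega)$ and $H=M_\al(\omega_B)$. Rectifiable curves have zero area, so $M_\al(\omega_s)=M+H$. By {\bf (i)}, every simple domain $D\subset\omega_s$ satisfies $L^2_\al(\pa D)\ge P(M_\al(D))$. We use this for $\omega_s$ and for each hole. As $P$ is subadditive on $[0,\infty)$,
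\[
L_\al^2(\pa\omega)\ge P(M+H)+P(H)=P(M)+2\bigl(2\gamma_s-K_0(M+H)\bigr)H,
\]
which is \eqref{holes}.
\end{proof}

\section{Corollaries of Theorem \ref{main}}\label{s4}

The first corollary is \cite[Theorem 4.1]{BC1}, without the assumption that $\pa\Omega$ is of class $C^{1,1}$.

\begin{corollary}
Let $\Omega$ be simple, let $v$ satisfy {\bf (a)} or {\bf (b)}, and suppose that $v,g\in C^0(\ov\Omega)$. Then \eqref{Alex} holds with $\omega=\Omega$ and $\lm=1-\al$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main}\,{\bf (i)} to the domains $\Omega^r$, and use \eqref{exh} with $f=e^{u/2}$.
\end{proof}

The second is the singular form of Bol's inequality.

\begin{corollary}\label{bol}
In the setting of Theorem \ref{main}, let $\widehat V\equiv1$. If $\omega$ is simple, or if $M_\al(\omega_s)\le8\pi\lm$, then
\begin{equation}\label{Bol}
L_\al^2(\pa\omega)\ge\tfrac12\bigl(8\pi\lm-M_\al(\omega)\bigr)M_\al(\omega).
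\end{equation}
\end{corollary}

\begin{proof}
Take $K_0=\frac12$, so that $\gamma_s=2\pi\lm$.
\end{proof}

\section{Two counterexamples on annuli}\label{s5}

We show that both changes made in Theorem \ref{main}\,{\bf (ii)} are needed. In each example $\al=0$, $\lm=1$, $r=|x|$, and $\Omega$ is any disk centred at the origin which contains $\ov\omega$.

\begin{example}[The curvature of the holes must be counted]
Take $g=0$ and
\[
v=-\log(1+r^2),\qquad\widehat V=\frac4{1+r^2}.
\]
This is the well known cigar metric, and $v$ is a smooth solution of \eqref{P}. Let $K_0=0$ and $\omega=\{1<r<R\}$. Then
\[
L_0(\pa\omega)<4\pi,\qquad M_0(\omega)=\pi\log\frac{1+R^2}2,\qquad
\int_\omega\widehat Ke^v dx<\int_{\{r>1\}}\frac{2\,dx}{(1+r^2)^2}=\pi .
\]
So \eqref{Alex} would give $16\pi^2>2\pi M_0(\omega)$, which is false for large $R$. Condition \eqref{mass} does hold here, since $\gamma_s=2\pi/(1+R^2)>0$.
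\end{example}

\begin{example}[The mass must be bounded]
We attach a thin cylinder to an almost complete sphere. Let $R>1$, $\widehat V\equiv1$, $K_0=\frac12$, and
\[
v=\log\frac8{(1+r^2)^2},\qquad
g=\begin{cases}0,&r\le R,\\[2pt] 2\log\dfrac{r+r^{-1}}{R+R^{-1}},&r\ge R.\end{cases}
\]
The function $g$ is nonnegative and continuous. It is subharmonic, because it vanishes near the origin and is a convex function of $\log r$. Since $-\Delta v=e^v\le e^{v+g}$, hypothesis {\bf (b)} holds. For $r\ge R$ we have
\[
e^{v+g}=\frac{c^2}{r^2},\qquad c^2=\frac{8R^2}{(1+R^2)^2}.
\]
Fix $\delta\in(0,8\pi)$, and let $\omega=\{R<r<R_1\}$ with $R_1$ chosen so that $M_0(\omega)=\delta$. Then $L_0(\pa\omega)=4\pi c\to0$ as $R\to\infty$. On the other hand $\gamma_\omega(1,\frac12)=\gamma_s=2\pi$, so the right side of \eqref{Alex} equals $\frac12(8\pi-\delta)\delta>0$ for every $R$.

Thus \eqref{Alex} and \eqref{Bol} fail for large $R$, whether or not the curvature of the hole is counted. Moreover
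\[
M_0(\omega_s)=\frac{8\pi R^2}{1+R^2}+\delta<8\pi+\delta,
\]
so the bound $8\pi$ in Corollary \ref{bol} cannot be raised when $\al=0$.
\end{example}

\begin{remark}
The argument of \cite{BC1} does not cover these examples for the following reason. Huber's inequality is applied there to a weight built from the harmonic extension of $v|_{\pa\omega}$ to $\omega$. On a domain with holes, that inequality requires the extension to continue subharmonically across the holes, and in general it does not.
\end{remark}

\end{document}
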